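\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmL}{Theorem}\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}{Corollary}\renewcommand{\thecorL}{\Alph{corL}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\tw}[1]{\OO\langle #1\rangle}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}

\title{On the regulator of supersingular elliptic surfaces\\
and the density of Mordell--Weil lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a supersingular elliptic surface over $\PP^1$ with large Euler
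characteristic $\chi$, whose $j$-invariant is constant or separable, has regulator at least
$(\log\chi)^{c\chi}$. The constant $c>0$ is absolute. The result extends to curves of nearly
maximal rank and to base curves of small gonality.

It follows that, for curves of maximal rank, the Elkies--Shioda method cannot produce
asymptotically good sphere packings. Even with the Tate--Shafarevich group known exactly,
the density that it guarantees in rank $r$ is at most $(\log r)^{-c'r}$, uniformly in the
curve and the characteristic. We also show that in fixed characteristic, an isogeny from a
hyperelliptic Jacobian to a superspecial abelian variety has degree superexponential in the genus.
\end{abstract}

\section{Introduction and main results}

Around 1990, N.~Elkies \cite{Elk} and T.~Shioda \cite{Shi} found that the rational points of
certain elliptic curves over function fields form remarkably dense lattices (see also
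\cite{Oes}). G.~Leterrier \cite{Let} later used the curves $y^2=x^3+bx+t^{3^n+1}$ to improve the
records then known in dimensions $162$ and $486$. In large rank $r$, however, the density
obtained for these families is only $r^{-r/12+o(r)}$, whereas the Minkowski--Hlawka theorem
gives $2^{-r}$.

This alone does not show that the method fails. The estimate concerns a few special curves,
and it discards the Tate--Shafarevich group, which can be large \cite{Gro,Dum}. Moreover, with
the multiplicative group in place of an elliptic curve one does get \emph{asymptotically good}
lattices, that is, lattices of density at least $C^{-r}$ \cite{RT}. One may therefore hope that
another curve, another characteristic, or the exact value of the regulator would give an
asymptotically good family. We show that this cannot happen when the rank is as large as the
conductor allows, as it is in \cite{Elk,Shi,Let}.

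Let $k$ be an algebraically closed field of characteristic $p>0$. Let $B$ be a smooth projective
curve over $k$, of genus $g$ and gonality $\gamma$, and set $K=k(B)$. For an elliptic curve
$E/K$, let $f(E)$ be the degree of the conductor and put
\[ \chi:=\tfrac1{12}\deg\Delta_{\min}(E/K). \]
We always assume $\chi>0$. The N\'eron--Tate height is
$\hat h(P)=\lim 4^{-n}\deg x(2^nP)$. It makes every torsion-free subgroup $L\subset E(K)$ into a
lattice, whose Gram determinant we denote by $\det L$. Mordell--Weil lattices over finite constant
fields are of this form.

\begin{df}
If $L$ has rank $r$, its \emph{defect} is $\tau:=f(E)+4g-4-r$.
\end{df}

One always has $\tau\ge0$. There is a subgroup with $\tau=0$ exactly when the elliptic surface of $E$ is
supersingular, in the sense that its Picard number equals its second Betti number.

\begin{thmL}\label{A}
There are absolute constants $c>0$ and $Q_0$ with the following property. Let $E/K$ be an elliptic
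curve whose $j$-invariant is constant or is not a $p$-th power. Let $L\subset E(K)$ be a
torsion-free subgroup of defect $\tau$, and set
\[ Q:=\min\Bigl\{\log\frac{\chi}{\gamma},\ \frac{\chi}{\tau+1}\Bigr\}. \]
If $Q\ge Q_0$, then
\[ \det L\ \ge\ Q^{c\chi}. \]
In particular, if $K=k(t)$, $\tau=0$ and $\chi$ is large, then $\det L\ge(\log\chi)^{c\chi}$.
\end{thmL}

In the last case the N\'eron--Severi lattice has discriminant $\pm p^{2\sigma_0}$, and the proof
shows that the Artin invariant satisfies $\sigma_0\gg\chi\log\log\chi/\log p$.

Let $D(L)\in[0,1]$ be the packing density of $L$, and put
\[ \mu(L):=\frac1{2\chi}\,\min\{\hat h(P):P\in L,\ P\neq0\}. \]
The Elkies--Shioda method rests on the inequality $\mu(L)\ge1$, valid for the narrow
Mordell--Weil lattice \cite[theorem 6.44]{SS}. If $\det L$ is known exactly, the method thus
guarantees the density $D_0(L):=\mu(L)^{-r/2}D(L)$.

\begin{corL}\label{corA}
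Let $E$ and $L$ be as in theorem \ref{A}.
\begin{enumerate}
\item There are absolute constants $c'>0$ and $r_0$ such that, if $K=k(t)$ and
$r=f(E)-4\ge r_0$, then
\[ D_0(L)\le(\log r)^{-c'r}. \]
In particular, $D_0(L)$ reaches the Minkowski--Hlawka bound only in bounded rank.
\item In any sequence with $\tau=o(\chi)$ and $\gamma=o(\chi)$, where $p$ and $B$ may vary, one has
$D_0(L)^{1/r}\to0$.
\end{enumerate}
\end{corL}

When $\mu(L)$ is bounded, the corollary bounds the true density. For instance, the lattices of
\cite{Let} contain three times a non-torsion point of height less than $2\chi$. So they have
$\mu\le9$ and are asymptotically bad.

Applied to quadratic twists of a constant curve, theorem \ref{A} gives a statement about Jacobians.

\begin{corL}\label{corB}
There are absolute constants $c''>0$ and $h_0$ with the following property. Let $J$ be the
Jacobian of a hyperelliptic curve of genus $h\ge h_0$ over $k$, and let $E_0/k$ be a supersingular
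elliptic curve. Then every isogeny $J\to E_0^h$ has degree at least
\[ p^{-h/2}(\log h)^{c''h}. \]
\end{corL}

\begin{rmk}
The general lower bounds for $\det L$ that we know of are at most exponential in $\chi$ when $p$ is
fixed. One combines a height bound with Minkowski's theorem, see \cite{AHP}. Another is the
inequality $\sigma_0\ge p_g$, familiar for K3 surfaces \cite{Art,Ogu}. Exact determinants have been
computed in families with many automorphisms \cite{Gro,Dum,Ulm}. Theorem \ref{A} assumes no symmetry.

For fixed $p$, Ekedahl \cite{Eke} showed that the degree in corollary \ref{corB} exceeds $1$ when $h$ is
large. Re's bound \cite{Re} on the rank of the Cartier operator implies that it is at least
exponential in $h$. These two results also hold for non-hyperelliptic curves.
\end{rmk}

\subsection{Outline of the proofs}

Let $\varphi$ be the Frobenius on the second crystalline cohomology of the elliptic surface. It
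multiplies divisor classes by $p$. So if $\tau$ and $\det L$ are small, then $\varphi^n$ is almost
divisible by $p^n$.

Modulo $p^m$, the cohomology can be twisted by $\OO(a)$ whenever $p^m\mid a$, and $\varphi$ sends
the twist $a$ to the twist $pa$. The surface has no unexpected $1$-forms with few poles
(subsection \ref{s:forms}). As a consequence, a class with very negative twist is detected by a few
untwisted classes, obtained by multiplying it by monomials (subsection \ref{s:twist}). This transfers
the divisibility of $\varphi^n$ to the twisted groups (subsection \ref{s:count}). But on those
groups $\varphi^n$ is far from divisible by $p^n$, because the formal group of $E$ has height at
most $2$ (subsection \ref{s:witt}). The corollaries are deduced in section \ref{s:cor}.

Measuring the discriminant inside the crystal goes back to Artin and Ogus \cite{Art,Ogu}. We read
the height from Witt vector cohomology as in \cite{GK}. The twisting is a crystalline counterpart
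of multiplication by $p$-th powers, which underlies \cite{Re}. The transfer step was suggested by
Hopf's argument in ergodic theory, with $\varphi$ in the role of an expanding map.

\section{Proof of theorem A}

We first dispose of one case. Suppose that $p=2$ and $j\in k^\times$. Then $E$ is the twist of an
ordinary constant curve $E_0$ by an Artin--Schreier double cover of $B$. Let $s_v$ be its (odd) pole
orders and $P$ its Prym variety. We have $f(E)=2\sum(s_v+1)$ and $4\dim P=f(E)+4g-4$. Clearing
denominators in $y^2+xy=x^3+a_2x^2+a_6$ gives $\chi\le f(E)/4$. Since
$r\le\operatorname{rk}\Hom(P,E_0)\le2\dim P$, we get $\tau\ge2\chi-2$. Thus $Q\le1$ and there is
nothing to prove. \emph{We exclude this case from now on.}

Let $\pi:X\to B$ be the minimal elliptic surface of $E$, with zero section $O$. The line bundle
$\omega:=(R^1\pi_*\OO_X)^{-1}$ has degree $\chi$. We use the standard formulas \cite[chapter 5]{SS}
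\[ \Omega^2_X=\pi^*(\Omega^1_B\otimes\omega),\qquad c_2(X)=12\chi,\qquad b_1(X)=2g,\qquad
b_2(X)=12\chi+4g-2 . \]
Fix a map $B\to\PP^1$ of degree $\gamma$. For a sheaf $\mathcal F$ on $B$ or $X$, write
$\mathcal F(a)$ for its twist by the pull-back of $\OO_{\PP^1}(a)$. Choose homogeneous coordinates
$t_0,t_1$ such that $t_0$ vanishes at no bad place. Finally, set
\[ A_0:=\frac{\chi}{500\gamma}. \]

\subsection{Differential forms with few poles}\label{s:forms}

\begin{prop}\label{forms}
For every integer $a\le A_0$, the map $\pi^*:H^0(B,\Omega^1_B(a))\to H^0(X,\Omega^1_X(a))$ is bijective.
\end{prop}

\begin{proof}
Let $\eta\in H^0(X,\Omega^1_X(a))$ be non-zero with $O^*\eta=0$. We must show that $\gamma a>\chi/500$.

The image of $\eta$ in $H^0(E,\Omega^1_{E/K})$ is non-zero, so $\eta$ splits the surjection
$\Omega^1_{E/k}\to\Omega^1_{E/K}$. Hence the Kodaira--Spencer class of $E$ vanishes and $dj=0$. By
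hypothesis, $j$ is then constant.

So there are an elliptic curve $E_0/k$, a Galois cover $C\to B$ with group
$G\subset\operatorname{Aut}(E_0)$, and a rational quotient map $\kappa:C\times E_0\dashrightarrow X$
for the diagonal action. The form $\kappa^*\eta$ is regular in codimension one, hence everywhere, and
it restricts to zero on $C\times\{0\}$. It therefore equals $\lambda\omega_0$, where $\omega_0$ is the
invariant form of $E_0$ and $0\ne\lambda\in H^0(C,\OO(a))$.

Let $S$ be the set of bad places. A point $z\in C$ above $S$ has a stabilizer $I\neq1$. The restriction
of $\kappa$ to $\{z\}\times E_0$ factors through $E_0/I\cong\PP^1$, which has no regular $1$-form. So
$\lambda(z)=0$. As $|G|\le24$, we obtain
\begin{equation}\label{S}
|S|\le24\gamma a .
\end{equation}
If $p\ge5$, or if $p=3$ and $j\ne0$, then $v(\Delta_{\min})\le10$ for all $v$. Then
$12\chi\le240\gamma a$ and we are done.

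It remains to treat $j=0$ for $p=2,3$. At a place $v$ we take a minimal equation over $k[[t]]$, and a
prime denotes $d/dt$. The smooth locus of the minimal Weierstrass model is open in $X$, so $\eta$ is
regular at the generic point of its special fibre.

\smallskip
\emph{The case $p=3$.} The equation is $y^2=x^3+a_4x+a_6$, with $\Delta=-a_4^3$. Isomorphisms between
such equations have the form $y\mapsto u^3y$, so they multiply $dy$ by $u^3$. On $y^2=x^3+x$ the form
$dy$ is invariant. Hence $\eta=\lambda_v\,dy$ in a local trivialization of $\OO(a)$, and the integers
$n_v:=-v(\lambda_v)$ have sum $3\chi-\gamma a$. The identity
\[ 2y\,dy=a_4\,dx+(a_4'x+a_6')\,dt \]
shows that $t^{n_v}$ divides $a_4$ and $a_6'$. So $n_v\le0$ at good places. If $n_v\ge6$, then $a_6$ is
a cube modulo $t^6$, and a translation of $x$ makes $a_4\equiv a_6\equiv0\pmod{t^6}$. This contradicts
minimality. Therefore $3\chi-\gamma a\le5|S|$, and \eqref{S} gives $3\chi\le121\gamma a$.

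\smallskip
\emph{The case $p=2$.} The equation is $y^2+a_3y=x^3+a_4x+a_6$, with $\Delta=a_3^4$. Isomorphisms have
the form $x\mapsto u^2x+s^2$. As before, $\eta=\lambda_v\,dx$, and the integers $n_v:=-v(\lambda_v)$ have
sum $2\chi-\gamma a$. The identity
\[ (x^2+a_4)\,dx=a_3\,dy+(a_3'y+a_4'x+a_6')\,dt \]
shows that $t^{n_v}$ divides $a_3$, $a_4'$ and $a_6'$. So $n_v\le0$ at good places. We claim that
\begin{equation}\label{loc}
n_v\le\tfrac47\,v(a_3)+5 .
\end{equation}
Since $\sum v(a_3)=3\chi$, the claim and \eqref{S} give $\frac27\chi\le121\gamma a$, which is enough.

To prove \eqref{loc}, assume that $n:=n_v\ge6$. Write $a_i=\alpha_i^2+t\beta_i^2$ for $i=4,6$, so that
$v(\beta_i)\ge n/2$. Write also $\alpha_4=u_0^2+tw_0^2$. Then $w_0$ is a unit. Otherwise
$a_4\equiv s^4\pmod{t^4}$ for some $s\in k$, and $a_6+s^2a_4+s^6\equiv y_0^2\pmod{t^6}$ for some
$y_0\in k[[t]]$. The substitution $(x,y)\mapsto(x+s^2,\,y+sx+y_0)$ would then contradict minimality.

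Put
\[ \varepsilon:=\frac{\beta_4u_0+\beta_6}{w_0}=\varepsilon_0^2+t\varepsilon_1^2,\qquad
x_1:=\alpha_4+\varepsilon . \]
We have $v(\varepsilon)\ge n/2$ and $v(\varepsilon_i)\ge n/4-1/2\ge1$. So $x_1'=(w_0+\varepsilon_1)^2$
is a unit. The derivative of $x_1^3+a_4x_1+a_6$ is $\beta^2$, where
\[ \beta:=\varepsilon(w_0+\varepsilon_1)+\beta_4(u_0+\varepsilon_0)+\beta_6
=\varepsilon\varepsilon_1+\beta_4\varepsilon_0 . \]
Thus $x_1^3+a_4x_1+a_6=\alpha^2+t\beta^2$ with $\alpha\in k[[t]]$ and $v(\beta)\ge3n/4-1/2$.

Let $e:=\min\{v(\beta),\lfloor v(a_3)/2\rfloor\}$. The point $(x_1,\alpha+t^eY)$ lies on $E$ if
\[ Y^2+a_3t^{-e}Y=t^{-2e}(t\beta^2+a_3\alpha). \]
This equation has integral coefficients. It defines an extension of $k((t))$ of degree at most $2$,
whose different divides $a_3t^{-e}$. The point extends to a map from the spectrum of its ring of
integers to $X$, and the pull-back $\lambda_vx_1'\,dt$ of $\eta$ must be regular. So $n\le v(a_3)-e$.
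Both possible values of $e$ give \eqref{loc}.
\end{proof}

\subsection{Twisted crystalline cohomology}\label{s:twist}

Let $W=W(k)$ and $W_m=W/p^m$. We use the following facts from \cite[\S7]{BO} and \cite{Ber}. The
cohomology of a locally free crystal on $X/W_m$ is a perfect complex. Its formation commutes with
derived reduction to $W_h$ for $h\le m$. For $m=1$ it is de Rham cohomology.

In a divided power thickening killed by $p^m$, any two lifts of a function have the same $p^m$-th
power. So for $p^m\mid a$, the transition function $(t_1/t_0)^a$ defines an invertible crystal $\tw a$
on $B/W_m$ and on $X/W_m$. For $a\ge0$ it has global sections $t_0^a$ and $t_1^a$. Frobenius pulls
$\tw a$ back to $\tw{pa}$, and $t_i^a$ back to $t_i^{pa}$.

\begin{df}
For $p^m\mid a$ we set
\[ H^i_m(a):=\ker\bigl(O^*:H^i(X/W_m,\tw a)\to H^i(B/W_m,\tw a)\bigr),\qquad M_m(a):=H^2_m(a). \]
\end{df}

These groups are functorial direct summands, complementary to the image of $\pi^*$. Frobenius gives
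semilinear maps $\varphi:M_m(a)\to M_m(pa)$. For $0<h<m$ there are long exact sequences
\begin{equation}\label{les}
\cdots\to H^{i-1}_h(a)\to H^i_{m-h}(a)\xrightarrow{\ p^h\ }H^i_m(a)\to H^i_h(a)\to\cdots
\end{equation}
They are compatible with $\varphi$ and with multiplication by $t_0^{a'}$ and $t_1^{a'}$, for $p^m\mid a'$.

\begin{lem}\label{vanish}
If $a\le A_0$, then $H^1_m(a)=0$.
\end{lem}

\begin{proof}
By \eqref{les} we may take $m=1$. The Hodge spectral sequence has two terms in degree one. The first
vanishes by proposition \ref{forms}. The second is $H^0(B,\omega^{-1}(a))$, which is zero because
$\gamma a<\chi$.
\end{proof}

Let $a\le A_0$. We say that $z\in M_m(a)$ is \emph{divisible by $p^h$} if it reduces to $0$ in $M_h(a)$.
By the lemma, $z$ then comes from a unique element of $M_{m-h}(a)$, which we denote by $z/p^h$.

Consider now $a=0$. By proposition \ref{forms} we have $h^{1,0}(X)=h^{0,1}(X)=g$. By duality and the
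value of $c_2$, the Hodge numbers of $X$ add up to its Betti numbers. So $H^*(X/W)$ is torsion-free,
and the Hodge and conjugate spectral sequences degenerate. The module
\[ M:=\ker\bigl(O^*:H^2(X/W)\to H^2(B/W)\bigr) \]
is free of rank $\rho:=12\chi+4g-3$, and $M_m(0)=M/p^m$. We put $\Phi:=\varphi/p$, acting on $M[1/p]$.
By Poincar\'e duality, $\Phi$ has unit determinant.

\begin{lem}\label{iota}
For $a>0$, the kernel and the cokernel of $\iota:=t_0^a:M_m(-a)\to M/p^m$ have length at most $3m\gamma a$.
\end{lem}

\begin{proof}
For $m=1$, the cone of $t_0^a$ is the cohomology of the complex
$\Omega_X^\bullet/t_0^a\Omega_X^\bullet(-a)$. Its $i$-th term is a successive extension of
$\binom2i\gamma a$ structure sheaves of smooth fibres. So the cone has cohomology of dimension at most
$3\gamma a$ in each degree. For general $m$, filter $W_m$ by the powers of $p$.
\end{proof}

\begin{lem}\label{comp}
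Let $0<a\le A_0$ with $p\mid a$, and let $q\ge1$. Then the map
\[ M_1(-qa)\longrightarrow(M/p)^{q+1},\qquad z\longmapsto\bigl(t_0^{(q-l)a}t_1^{la}z\bigr)_{0\le l\le q} \]
is injective.
\end{lem}

\begin{proof}
There is a locally split exact sequence of crystals
\[ 0\to\tw{-qa}\to\OO^{q+1}\to\tw a^{\oplus q}\to0 . \]
Its first map is given by these monomials, and its second is
$(x_l)\mapsto(t_1^ax_{l-1}-t_0^ax_l)$. The kernel in the statement is therefore a quotient of
$H^1_1(a)^{\oplus q}$, which is zero.
\end{proof}

\subsection{Frobenius on the twisted groups}\label{s:witt}

\begin{prop}\label{witt}
Let $\nu\ge1$ and $0<A\le A_0$ with $p^{2\nu+1}\mid A$. Put $d:=\gamma A$ and
\[ Y:=\{z\in M_{2\nu+1}(-A):\varphi^\nu z\text{ is divisible by }p^\nu\}. \]
Then the image $\overline Y$ of $Y$ in $M_\nu(-A)$ has length at most $\nu\rho-\nu d/2$.
\end{prop}

\begin{proof}
\emph{Step 1: Hodge numbers.} The three terms of the Hodge spectral sequence for $M_1(-A)$ have dimensions
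\begin{equation}\label{hodge}
h^{2,0}=\chi+g-1-d,\qquad h^{1,1}=10\chi+2g-2,\qquad h^{0,2}=\chi+g-1+d .
\end{equation}
Indeed, the outer terms are $H^0(B,\Omega^1_B\otimes\omega(-A))$ and $H^1(B,\omega^{-1}(-A))$. The sheaf
$\Omega^1_X(-A)$ has Euler characteristic $-10\chi$. So Serre duality and proposition \ref{forms} give
\[ h^1(X,\Omega^1_X(-A))=10\chi+h^0(B,\Omega^1_B(-A))+h^0(B,\Omega^1_B(A)). \]
Subtracting $h^1(B,\Omega^1_B(-A))$ gives the middle term. In particular, $\dim M_1(-A)\le\rho$.

\smallskip
\emph{Step 2: Witt vector cohomology.} Let $W_n\OO(a)$ be the invertible $W_n\OO_X$-module with
transition function $[t_1/t_0]^a$, and let $\RR_n(a):=R^1\pi_*W_n\OO(a)$. We have
$\RR_1(a)=\omega^{-1}(a)$, and there are exact sequences
\begin{equation}\label{V}
0\to\RR_1(p^na)\xrightarrow{\ V^n\ }\RR_{n+1}(a)\to\RR_n(a)\to0 .
\end{equation}
For $a\le0$ it follows that $H^0(B,\RR_n(a))=0$, so $V^n$ is injective on $H^1$. It also follows that
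$\RR_n(a)$ embeds in its generic stalk, and this stalk embeds in
$H^1(E_{\overline K},W_n\OO)=\mathbb D/V^n\mathbb D$. Here $\mathbb D$ is the Dieudonn\'e module of the
formal group of $E_{\overline K}$.

For $p^n\mid a$, we evaluate $\tw a$ on the divided power thickening $W_nX$ of $X$
\cite[chapter 0]{Ill}. This gives maps
\[ M_n(a)\to H^2(X,W_n\OO(a))=H^1(B,\RR_n(a)). \]
They commute with reduction and carry $\varphi$ to the Witt vector Frobenius $F$. For $n=1$ we get the
Hodge edge map $\mathrm{pr}:M_1(a)\to H^1(B,\omega^{-1}(a))$.

We now define an injective semilinear map of sheaves $\theta$. If $E$ is ordinary, we take
\[ \theta:=F^\nu:\RR_1(-A)\to\RR_1(-p^\nu A). \]
If $E$ is supersingular, then $F\mathbb D=V\mathbb D$ and $p\mathbb D=V^2\mathbb D$. So $F^\nu$ factors as
\begin{equation}\label{fact}
\RR_{\nu+1}(-A)\to\RR_1(-A)\xrightarrow{\ \theta\ }\RR_1(-p^{2\nu}A)
\xrightarrow{\ V^\nu\ }\RR_{\nu+1}(-p^\nu A),
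\end{equation}
where $\theta$ is injective and $p^{2\nu}$-linear.

In both cases $\theta$ is the twist by $\OO(-A)$ of an $\OO_B$-linear injection
$\omega^{-1}\to\mathcal V$, where $\mathcal V$ is a Frobenius push-forward of $\omega^{-1}$. Let
$\mathcal Q$ be its cokernel. Since $H^0(\mathcal V)=0$, we find
\begin{equation}\label{ker}
\dim\ker H^1(\theta)=h^0(\mathcal Q(-A))\le h^0(\mathcal Q)\le h^1(\omega^{-1})=\chi+g-1 .
\end{equation}
By \eqref{hodge} and \eqref{ker}, the kernel $T\subset M_1(-A)$ of $H^1(\theta)\circ\mathrm{pr}$ has
dimension at most $\rho-d$.

\smallskip
\emph{Step 3: conclusion.} Filter $\overline Y$ by divisibility. For $0\le i<\nu$, the $i$-th graded
piece is a subspace of $M_1(-A)$. It consists of the reductions of the elements $z'=z/p^i$, where
$z\in Y$ is divisible by $p^i$. In $M_{\nu+1}(-p^\nu A)$ we have
\[ \varphi^\nu z'=p^{\nu-i}w,\qquad\text{where } w:=(\varphi^\nu z)/p^\nu . \]

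Suppose that $i<\nu/2$. We claim that the reduction of $z'$ lies in $T$. In the ordinary case this
follows by reducing the last equation modulo $p$. In the supersingular case $p^{\nu-i}$ kills
$\RR_{\nu+1}$, because $2(\nu-i)\ge\nu+1$. So $F^\nu$ kills the image of $z'$ in
$H^1(B,\RR_{\nu+1}(-A))$. The claim follows from \eqref{fact} and the injectivity of $V^\nu$ on $H^1$.

Thus at least $\nu/2$ of the graded pieces have dimension at most $\rho-d$. The others have dimension
at most $\rho$.
\end{proof}

\subsection{Comparing twisted and untwisted divisibility}\label{s:count}

For $i\ge0$, we define
\[ D_i:=\{x\in M:\Phi^hx\in M\text{ for }0\le h\le i\},\qquad \ell_i:=\len(M/D_i). \]
The map $D_i\to M/p$ given by $x\mapsto\varphi\Phi^ix$ has kernel $D_{i+1}$. Let $U_i$ be its image.
Since $\Phi D_{i+1}\subset D_i$, we have $U_{i+1}\subset U_i$. Therefore
\begin{equation}\label{concave}
\ell_N=\sum_{i<N}\dim U_i\qquad\text{and}\qquad\dim U_{N-1}\le\ell_N/N .
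\end{equation}
The number $\ell_1$ is the rank of $\varphi$ modulo $p$. As both spectral sequences degenerate, this
rank is $h^2(X,\OO_X)$, so that
\begin{equation}\label{l1}
\ell_1=\chi+g-1 .
\end{equation}
The next proposition is the main step. It makes no assumption on the rank of $E$.

\begin{prop}\label{main}
Let $\nu\ge12$ and $N:=p^\nu$. If $p^{3N}\le A_0$, then $\ell_N\ge10^{-4}(\nu-12)\chi$.
\end{prop}

\begin{proof}
Let $A$ be the largest multiple of $p^{3N}$ not exceeding $A_0$. Then $d:=\gamma A\ge\chi/1000$. Put
$b:=A/p^N$ and $m:=N+2\nu+1$. We have $m\le2N\le p^N$, so $p^m\mid b$. For $i<m$ we define
\[ Z_i:=\{\zeta\in M_m(-b):\varphi^h\zeta\text{ is divisible by }p^h\text{ for }0\le h\le i\}. \]
Then $Z_{i+1}$ is the kernel of the map
\[ \psi_i:Z_i\to M_1(-p^{i+1}b),\qquad\zeta\mapsto(\varphi^{i+1}\zeta)/p^i\bmod p . \]

\emph{Step 1: the image of $\psi_i$.} Let $0\le u\le i$, $q:=p^u$ and $a:=p^{i+1-u}b$. We claim that
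\begin{equation}\label{claim}
t_0^{(q-l)a}t_1^{la}\,\psi_i(\zeta)\in U_{i-u}\qquad\text{for all }\zeta\in Z_i\text{ and }0\le l\le q .
\end{equation}
Indeed, let $x\in M$ be a lift of the untwisted class
\[ t_0^{(q-l)b}t_1^{lb}\,(\varphi^u\zeta)/p^u\ \in M/p^{m-u}. \]
For $h\le i-u$, the element $\varphi^{h+u}\zeta$ is divisible by $p^{h+u}$, so $\varphi^hx\in p^hM$.
Thus $x\in D_{i-u}$. Applying $\varphi^{i-u+1}$ and dividing by $p^{i-u}$, we see that the left side of
\eqref{claim} is $\varphi\Phi^{i-u}x\bmod p$. This proves the claim.

\smallskip
\emph{Step 2: the colength of $Z_{N+\nu}$.} For $i\le N-2$, we use \eqref{claim} with $u=l=0$.
Together with lemma \ref{iota}, it gives
\[ \len(Z_i/Z_{i+1})\le\dim U_i+3\gamma p^{i+1}b . \]
The sum of these bounds is at most $\ell_N+3d$.

For $i=N-1+u$ with $0\le u\le\nu$, we use \eqref{claim} with this $u$. Then $a=A$, so lemma \ref{comp}
and \eqref{concave} give
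\[ \len(Z_i/Z_{i+1})\le(p^u+1)\dim U_{N-1}\le2p^u\ell_N/N . \]
As $N=p^\nu$, the sum of these bounds is at most $4\ell_N$. So $Z_{N+\nu}$ has colength at most
$5\ell_N+3d$ in $M_m(-b)$.

\smallskip
\emph{Step 3: conclusion.} Let $M'\subset M$ be the preimage of $\iota(Z_{N+\nu})\subset M/p^m$. We
have $3m\gamma b\le3d$. So by lemma \ref{iota}, $M'$ has colength at most $5\ell_N+6d$.

Take $x\in M'$, and $\zeta\in Z_{N+\nu}$ with $x\equiv\iota\zeta$. The element
$z:=(\varphi^N\zeta)/p^N$ belongs to the module $Y$ of proposition \ref{witt}. Moreover $\Phi^Nx$ lies
in $M$ and is congruent to $\iota z$ modulo $p^{2\nu+1}$. Hence the image of $\Phi^NM'$ in $M/p^\nu$ is
contained in $\iota(\overline Y)$. Since $\Phi$ has unit determinant, $\Phi^NM'$ and $M'$ have the same
colength in $M$. Therefore
\[ \nu\rho-(5\ell_N+6d)\ \le\ \len\overline Y\ \le\ \nu\rho-\nu d/2 . \]
This says that $10\,\ell_N\ge(\nu-12)d$, as required.
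\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Let $\Lambda\subset\operatorname{NS}(X)$ be the lattice generated by $O$, the fibre components and
the sections in $L$. Let $m_v$ be the number of components of the fibre at $v$, and $c_v$ the number
of simple ones. By \cite[chapter 6]{SS}, we have
\[ \operatorname{rk}\Lambda=2+r+\sum_v(m_v-1),\qquad|\det\Lambda|=\det L\cdot\prod_vc_v . \]
Ogg's formula reads $12\chi=f(E)+\sum(m_v-1)$. It gives $b_2(X)-\operatorname{rk}\Lambda=\tau$. Since
$c_v\le2^{m_v-1}$, it also gives
\begin{equation}\label{det}
\det L\ge2^{-12\chi}p^{2\sigma},\qquad\text{where }\sigma:=\tfrac12\operatorname{ord}_p\det\Lambda .
\end{equation}

The first Chern class embeds $\Lambda\otimes W$ isometrically in $H^2(X/W)$, and $\varphi=p$ on
$\Lambda$ \cite[II.5]{Ill}. The saturation of $\Lambda\otimes W$ is an integral lattice. So the
quotient $H^2(X/W)/(\Lambda\otimes W)$ is the sum of $W^\tau$ and a module of length at most $\sigma$.
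We identify $M$ with the quotient of $H^2(X/W)$ by the class of a fibre, which lies in $\Lambda$. Then
$D_N$ contains both $p^NM$ and the image of $\Lambda\otimes W$. Hence
\begin{equation}\label{upper}
\ell_N\le\sigma+N\tau\qquad\text{for every }N\ge1 .
\end{equation}

Let $Q$ be large. From \eqref{l1} and \eqref{upper} we get $\sigma\ge\chi-\tau-1\ge\chi/2$. If
$p\ge Q^{1/50}$, this gives $p^{2\sigma}\ge Q^{\chi/50}$.

Otherwise, let $\nu$ be the largest integer with $N:=p^\nu\le\sqrt Q$. Then $\nu\ge25$ and
$\nu\log p\ge\frac14\log Q$. Also
\[ 3N\log p\le\sqrt Q\log Q\le Q-\log500\le\log A_0 . \]
So proposition \ref{main} applies, and with \eqref{upper} it yields
\[ \sigma\ \ge\ \frac{\nu\chi}{2\cdot10^4}-\frac{\chi}{\sqrt Q}\ \ge\ \frac{\nu\chi}{4\cdot10^4}. \]
In both cases $p^{2\sigma}\ge Q^{\chi/80000}$. By \eqref{det}, the theorem holds with $c=10^{-5}$ and
$Q_0$ large enough.
\end{proof}

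\section{Proof of corollaries A and B}\label{s:cor}

\subsection{Upper bound on the packing density}

\begin{proof}[Proof of corollary \ref{corA}]
The unit ball of $\mathbb R^r$ has volume at most $(2\pi e/r)^{r/2}$. Put $x:=\chi/r$. For $Q\ge Q_0$,
theorem \ref{A} gives
\[ D_0(L)^{2/r}\ \le\ \frac{2\pi e}{r}\cdot\frac{\chi}{2}\cdot(\det L)^{-1/r}
\ \le\ \pi e\,x\,Q^{-cx}\ \le\ \frac{2\pi}{c\log Q}\,Q^{-cx/2}. \]
The last step uses $xe^{-\lambda x}\le1/(e\lambda)$ with $\lambda=\frac c2\log Q$. Under the hypotheses
of part 2 we have $Q\to\infty$, which proves that part.

In part 1 we have $r\le12\chi$. So $x\ge1/12$ and $Q=\log\chi\ge\log(r/12)$. The bound follows with
$c'=c/50$.
\end{proof}

\subsection{Lower bound on the degree of isogenies}

\begin{proof}[Proof of corollary \ref{corB}]
Let $C$ be the hyperelliptic curve and $\psi:J\to E_0^h$ an isogeny. Let $E/k(t)$ be the quadratic
twist of $E_0$ by $C$. Then $f(E)=4h+4$, so $\chi>h/3$.

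Embed $C$ in $J$ by means of a Weierstrass point. Each $\alpha\in\Hom(J,E_0)$ restricts to a map
$C\to E_0$ that carries the hyperelliptic involution to $-1$. This map is a point of $E(k(t))$. Its
N\'eron--Tate height is its degree, which is $\alpha\alpha^\vee\in\mathbb Z$.

The ring $R:=\operatorname{End}(E_0)$ is a quaternion order, and its degree form has Gram determinant
$p^2/16$. Consider $L:=\Hom(E_0^h,E_0)\circ\psi$. It has rank $4h$, so $\tau=0$. It is isometric to $R^h$
with the form $x\mapsto xHx^\vee$, where $H:=\psi\psi^\vee\in M_h(R)$. Right multiplication by $H$ on
$R^h$ has determinant $(\deg H)^2=(\deg\psi)^4$. For large $h$, theorem \ref{A} therefore gives
\[ (p^2/16)^h(\deg\psi)^4=\det L\ge(\log\chi)^{c\chi}. \]
The corollary follows with $c''=c/13$.
\end{proof}

\subsection{Discussion of the sharpness}

We do not claim that the order of growth in theorem \ref{A} is optimal. The lattices of \cite{Let} have
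$\tau=0$ and $\det L\le\chi^{(2+o(1))\chi}$, so $\log\chi$ can at best be replaced by a power of $\chi$.
Our constants are also far too weak to say anything about the dimensions in which Mordell--Weil lattices
have set records.

The hypothesis on $j$ cannot be dropped from theorem \ref{A}. Take a rational elliptic surface of rank
$8$ with non-constant $j$, and pull it back by the $n$-th power of Frobenius. Then $\tau=0$ and
$\chi\ge p^n/12$, while the pulled-back sections form a lattice of determinant $p^{8n}$. Every elliptic
curve over $K$ is, however, isogenous to one that satisfies the hypothesis.

Among the curves that do satisfy it, corollary \ref{corA} leaves three possibilities for an
asymptotically good family, and we make no claim about them.
\begin{itemize}
\item The minimal height exceeds Shioda's bound $2\chi$ by an unbounded factor.
\item The defect $\tau$ is at least a fixed multiple of $\chi$.
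\item The gonality of the base is at least a fixed multiple of $\chi$.
\end{itemize}
For narrow lattices with bounded $\mu$, the last case is quite restricted. These lattices are integral,
so $D_0(L)^{2/r}\le\pi e\chi/r$, which forces $r=O(\chi)$. If $\tau=o(\chi)$, then the genus of $B$, its
gonality and $\chi$ must all have the same order of magnitude.

\end{document}
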